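# A note on dual braid monoids and Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract** The positive braid monoid of a finite Coxeter group preserves a $q$-adic lattice in every module over the Hecke algebra. We determine the modules in which the dual braid monoid does the same. A simple module has this property exactly when all the labels of its $W$-graph have the same cardinality. In types $A$, $D$, $E$ these modules are the exterior powers of the Burau representation. In particular, the dual braid monoid of an irreducible group spans an integral form of the Hecke algebra only in rank at most two.

**AMS Classification** 20F36; 20C08, 20F55

**Keywords** Dual braid monoids, Hecke algebras, $W$-graphs

## 1 Introduction

Let $(W,S)$ be a finite irreducible Coxeter system of rank $n$, with Coxeter number $h$ and Coxeter graph $\Gamma$. Denote by $A$ its Artin group and by $\sigma_s$, $s\in S$, the standard generators. Put $K=\mathbb C((u))$, $O=\mathbb C[[u]]$ and $q=u^2$. The Hecke algebra $H$ is the quotient of $K[A]$ by the relations
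$$(\sigma_s-1)(\sigma_s+q)=0 .$$

The graph $\Gamma$ is a tree, so $S$ splits into two sets $S_+$, $S_-$ of pairwise commuting generators. Set
$$\delta=\prod_{s\in S_+}\sigma_s\ \prod_{s\in S_-}\sigma_s .$$
The element $\delta^h$ is central in $A$ [3]. The *dual braid monoid* is the submonoid $M$ of $A$ generated by the elements $\delta^j\sigma_s\delta^{-j}$, with $j\in\mathbb Z$ and $s\in S$. It is a Garside monoid with Garside element $\delta$ [1, 2]. For $g\in A$, let $\inf g$ be the largest $j$ with $\delta^{-j}g\in M$, and let $\sup g$ be the smallest $j$ with $g^{-1}\delta^j\in M$.

The following theorem, conjectured by Krammer, ties this monoid to the variable $q$.

**Theorem 1.1** (Ito, Wiest, [9]) *Suppose $W$ is of type $A$. In a suitable basis of the Lawrence–Krammer–Bigelow representation, the least and greatest exponents of $q$ in the matrix of $g\in A$ are $2\inf g$ and $2\sup g$.*

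Ito [8] extended this to the higher Lawrence representations. Licata and Queffelec [10] proved a categorical version in types $A$, $D$, $E$: membership in $M$ is read from a grading on the category that lifts the Burau representation. In each of these results, elements of $M$ do not lower the $q$-degree.

The image of $M$ in $H$ also has good properties. For instance, simple elements of $M$ have positive Kazhdan–Lusztig expansions [5, 10]. It is therefore natural to ask whether $M$ spans an $O$-form of $H$, as the classical positive monoid does. Such a form would specialise at $q=0$ to a dual analogue of the $0$-Hecke algebra, of dimension $|W|$. We have not found this question stated in print. We answer it for each simple module separately.

Call a finite-dimensional $H$-module $V$ *dual integral* if $M$ preserves an $O$-lattice in $V$. Call a simple module *homogeneous of degree $k$* if all the labels of its $W$-graph have $k$ elements. Let $\nu$ be the valuation on the algebraic closure of $K$ with $\nu(q)=1$.

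**Theorem 1.2** *Let $V$ be a simple $H$-module.*

(i) *If $V$ is not homogeneous, some element of $M$ has an eigenvalue on $V$ of negative valuation. In particular, $V$ is not dual integral.*

(ii) *If $V$ is homogeneous of degree $k$, it has an $M$-stable lattice $L$ such that, for all $g\in A$,*
$$q^{k\sup g}L\subset gL\subset q^{k\inf g}L .$$

(iii) *In types $A$, $D$, $E$, the dual integral simple modules are exactly the exterior powers $\Lambda^kR$, $0\le k\le n$, of the Burau module $R$.*

(iv) *The $O$-span of $M$ in $H$ is a finitely generated $O$-module if and only if $n\le2$.*

For the braid groups, part (iii) says that only the hook partitions occur. The theorem concerns integrality only. It does not decide whether $A$ embeds in $H$.

To finish the introduction, we describe the labels and show how to read them from the character table of $W$. The algebra $H$ is split semisimple, and every simple module is afforded by a $W$-graph. This is due to Gyoja [7] for Weyl groups; see [6, Section 2.7] for all finite Coxeter groups. In our normalisation it reads as follows.

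**Theorem 1.3** (Gyoja, [7]; see [6]) *Every simple $H$-module has the form $K\otimes E$, where $E=\bigoplus_{I\subset S}E_I$ is a complex vector space with linear maps $\mu_{JI}\colon E_I\to E_J$ such that, for $x\in E_I$,*
$$\sigma_sx=\begin{cases}-qx&\text{if }s\in I,\\[2pt] x+u\sum_{J\ni s}\mu_{JI}x&\text{if }s\notin I.\end{cases}\tag{1}$$

The *labels* are the sets $I$ with $E_I\ne0$. Setting $u=1$ makes $E$ a simple $W$-module, with character $\chi$ say, and every irreducible character arises in this way.

By (1), the image of $s-1$ on $E$ is $\bigoplus_{J\ni s}E_J$. The coinvariants of the parabolic subgroup $W_{S\setminus I}$ therefore have dimension $\sum_{J\subset I}\dim E_J$. Möbius inversion gives
$$\dim E_I=\langle\chi,\psi_I\rangle,\qquad \psi_I=\sum_{J\subset I}(-1)^{|I\setminus J|}\operatorname{Ind}_{W_{S\setminus J}}^W1 .\tag{2}$$
The $\psi_I$ are Solomon's descent characters [12]. Thus homogeneity depends only on $\chi$.

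## 2 Homogeneous $W$-graphs

Let $V=K\otimes E$ be a module of the form (1), not necessarily simple, all of whose labels have $k$ elements. The two lemmas of this section are instances of the local rules for $W$-graphs studied by Stembridge [13]. We prove them directly, since we do not assume that the $\mu_{JI}$ are positive.

Let $e_s$ be the projection of $E$ onto $\bigoplus_{I\ni s}E_I$. Write $\sigma_s=1+uC_s$, so that
$$C_s=ze_s+Y_s,\qquad z=-(u+u^{-1}),$$
where $Y_s\in\operatorname{End}E$ satisfies $e_sY_s=Y_s$ and $Y_se_s=0$. In particular $Y_s^2=0$, and the image of $C_s$ lies in $e_sV$. We write $s\sim t$ when $s$ and $t$ are joined in $\Gamma$.

**Lemma 2.1** *If $I\ne J$ and $\mu_{JI}\ne0$, then $J=(I\setminus\{t\})\cup\{s\}$ for some $s\sim t$.*

**Proof** The sets $J\setminus I$ and $I\setminus J$ are nonempty and have the same size. Take $s\in J\setminus I$ and $t\in I\setminus J$. The component of $C_sC_t$ from $E_I$ to $K\otimes E_J$ is $z\mu_{JI}$. That of $C_tC_s$ is zero, because $t\notin J$. Hence $\sigma_s$ and $\sigma_t$ do not commute, and $s\sim t$.

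So every element of $J\setminus I$ is joined to every element of $I\setminus J$. Since $\Gamma$ has no cycle of length four, both sets are singletons. □

We think of $I$ as a configuration of $k$ tokens on the vertices of $\Gamma$. For $s\sim t$, let $X_{st}$ be the operator that moves a token from $t$ to $s$. On $E_I$ it equals $\mu_{(I\setminus\{t\})\cup\{s\},\,I}$ if $t\in I$ and $s\notin I$, and it is zero otherwise. Lemma 2.1 gives
$$Y_s=\sum_{t\sim s}X_{st}.\tag{3}$$

**Lemma 2.2** *Suppose $W$ is of type $A$, $D$ or $E$.*

(i) *If $s\sim t$, then $X_{st}X_{ts}=e_s(1-e_t)$.*

(ii) *Moves along two disjoint edges commute.*

(iii) *If $t,a,b$ are distinct neighbours of $s$, then*
$$X_{sa}X_{ts}X_{sb}+X_{sb}X_{ts}X_{sa}=0 .$$

**Proof** We have $C_s^2=zC_s$. For $s\sim t$, the braid relation is therefore equivalent to
$$C_sC_tC_s-C_s=C_tC_sC_t-C_t .\tag{4}$$

(i) Let $s\in I$ and $t\notin I$, and take the component of (4) from $I$ to $I$. The right side contributes zero, since its image lies in $e_tV$. On the left, the first $C_s$ acts by $z$, and then $C_t$ puts a token on $t$. The last $C_s$ must move that token to $s$, so $s$ must have been vacated. The component is thus $z(X_{st}X_{ts}-1)$, and it vanishes. On all other summands both sides of (i) are zero.

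(ii) Two disjoint edges, each carrying one token, determine a square of four configurations. By (i), opposite moves are inverse isomorphisms. So it suffices to prove commutativity starting from one corner.

As $\Gamma$ is a tree, we may name the edges $\{s,t\}$ and $\{s',t'\}$ so that $s\not\sim s'$. Take the component of $C_sC_{s'}=C_{s'}C_s$ that replaces the tokens on $t,t'$ by tokens on $s,s'$. We cannot have both $s\sim t'$ and $s'\sim t$. This component is therefore $X_{st}X_{s't'}=X_{s't'}X_{st}$.

(iii) Both terms vanish on $E_I$ unless $a,b\in I$ and $s,t\notin I$. For such $I$, take the component of (4) from $I$ to $(I\setminus\{a,b\})\cup\{s,t\}$.

Every move occurring in (4) ends at $s$ or $t$. So any other vertex that is vacated stays empty, and only $a$ and $b$ may be vacated in this way. Neither of them is joined to $t$. On the right side of (4) the first move ends at $t$, so this side contributes zero. The left side contributes exactly the two terms in (iii). □

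## 3 Computing the valuations

Now let $V=K\otimes E$ be any simple module, and let
$$\kappa=\frac1{\dim E}\sum_I|I|\dim E_I$$
be the average size of a label.

**Lemma 3.1** *The element $\delta^h$ acts on $V$ by a scalar of valuation $h\kappa$.*

**Proof** It is central, so it acts by a scalar. By (1), $\nu(\det\sigma_s)=\sum_{I\ni s}\dim E_I$. Summing over $s$ gives $\nu(\det\delta)=\kappa\dim E$. □

For $J\subset S$ put
$$b_J=\prod_{s\in J\cap S_-}\sigma_s\prod_{s\in J\cap S_+}\sigma_s,\qquad g_J=(b_J\delta)^h\delta^{-h}=\prod_{j=0}^{h-1}\delta^jb_J\delta^{-j}.$$
The last expression shows that $g_J\in M$.

**Proposition 3.2** *For every label $I$ there is a subset $J\subset I$ such that $g_J$ has an eigenvalue of valuation at most $h(|I|-\kappa)$.*

**Proof** Let $d$ be the word obtained from $\delta$ by deleting the letters indexed by $I$:
$$d=\Big(\prod_{s\in I\cap S_+}\sigma_s^{-1}\Big)\,\delta\,\Big(\prod_{s\in I\cap S_-}\sigma_s^{-1}\Big).$$
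It is a positive word. By (1), each $\sigma_s$ preserves $O\otimes E$ and is congruent to $1-e_s$ modulo $u$. Hence
$$\operatorname{tr}d\equiv\sum_{J\subset I}\dim E_J\pmod u .$$
The right side is a positive integer, so $\nu(\operatorname{tr}d)=0$.

The quadratic relation gives $q\sigma_s^{-1}=\sigma_s+q-1$. Expanding, and using the cyclic invariance of the trace, we get
$$q^{|I|}\operatorname{tr}d=\sum_{J\subset I}(q-1)^{|I\setminus J|}\operatorname{tr}(b_J\delta).$$
The left side has valuation $|I|$. So $\nu(\operatorname{tr}(b_J\delta))\le|I|$ for some $J\subset I$, and $b_J\delta$ has an eigenvalue of valuation at most $|I|$. Raise it to the power $h$ and apply Lemma 3.1. □

## 4 Computing the action

In this section $V=K\otimes E$ is as in Section 2, with all labels of size $k$. Put
$$L=\bigoplus_Iu^{|I\cap S_+|}\,O\otimes E_I .$$
For the Burau module this is the decategorified form of the grading by an orientation used in [10].

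**Proposition 4.1** *Each $\sigma_s$ preserves $L$, and $q^{-k}\delta$ is an automorphism of $L$.*

**Proof** By (3), $Y_s$ raises $|I\cap S_+|$ by one if $s\in S_+$, and lowers it by one if $s\in S_-$. Define
$$U_s=1+uY_s\quad(s\in S_+),\qquad U_s=1-u^{-1}Y_s\quad(s\in S_-).$$
These operators preserve $L$. Since $Y_s^2=0$, so do their inverses.

Put $D_s=1-(1+q)e_s$. We have $Y_sD_s=Y_s$ and $D_sY_s=-qY_s$. Therefore
$$\sigma_s=U_sD_s\quad(s\in S_+),\qquad \sigma_s=D_sU_s\quad(s\in S_-).$$
In particular $\sigma_sL\subset L$.

If $s\ne s'$ lie in the same part of $S$, then $Y_{s'}$ moves no token to or from $s$. So $D_s$ commutes with $U_{s'}$, and
$$\delta=\prod_{s\in S_+}U_s\ \prod_{s\in S}D_s\ \prod_{s\in S_-}U_s .$$
The middle product acts on $E_I$ by $(-q)^{|I|}=(-q)^k$. □

Suppose now that $W$ is of type $A$, $D$ or $E$. Let $\epsilon_{st}$ be the matrix units of $\operatorname{End}(\mathbb C^S)$. The Burau module is $R=K^S$, with
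$$\sigma_s=1-(1+q)\epsilon_{ss}+u\sum_{t\sim s}\epsilon_{st}.$$
If $N$ has rank one, then $1+N$ acts on an exterior power as $1$ plus the derivation induced by $N$. It follows that $\Lambda^kR$ is an $H$-module of the form (1), with $E=\Lambda^k\mathbb C^S$. Each $k$-subset of $S$ is a label of multiplicity one. The operators $e_s$ and $X_{st}$ are the derivations induced by $\epsilon_{ss}$ and $\epsilon_{st}$.

**Proposition 4.2** *In types $A$, $D$, $E$, the module $V$ is a direct sum of copies of $\Lambda^kR$.*

**Proof** For each edge $\{s,t\}$ of $\Gamma$ put
$$\tau_{st}=1+X_{st}+X_{ts}-e_s-e_t .$$
On $\Lambda^k\mathbb C^S$ this is the action of the transposition $(s\,t)$. We first show that on $E$, too, the $\tau_{st}$ define an action of the symmetric group $\operatorname{Sym}(S)$.

By Sergiescu's presentation of the braid group [11], $\operatorname{Sym}(S)$ has a presentation on the edges of the tree $\Gamma$ in which each relation involves at most two edges, or three edges with a common vertex. Fix such a set of edges. Form the graph whose vertices are the $k$-subsets of $S$ and whose edges are the token moves along the chosen edges. Each component of this graph is one of the following:

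- a tree;
- a square, when there are two disjoint edges with one token on each;
- a hexagon, when there are three edges with a common vertex and two tokens on their four vertices.

By Lemma 2.2, the moves are isomorphisms between the corresponding spaces $E_I$. Their composite is $1$ around a square and $-1$ around a hexagon. The same holds for $\Lambda^k\mathbb C^S$. So, over each component, $E$ is a direct sum of copies of the corresponding part of $\Lambda^k\mathbb C^S$, compatibly with the labels and with these moves. The relation holds on $\Lambda^k\mathbb C^S$, and hence on $E$.

Thus $\operatorname{Sym}(S)$ acts on $E$, permuting the $E_I$ as it permutes the $k$-subsets. An edge transposition that fixes $I$ acts on $E_I$ by $-1$ if both its points lie in $I$, and by $1$ if neither does. Every transposition is conjugate to an edge transposition, so the same rule holds for all transpositions.

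The stabiliser $\operatorname{Sym}(I)\times\operatorname{Sym}(S\setminus I)$ therefore acts on $E_I$ by the character $\operatorname{sgn}\otimes1$. Inducing, we obtain a $\operatorname{Sym}(S)$-isomorphism
$$E\cong\Lambda^k\mathbb C^S\otimes\mathbb C^m,\qquad m=\dim E_I,$$
which respects the labels. It commutes with $e_s$ and with $X_{st}=e_s(1-e_t)\tau_{st}$. By (3) it commutes with every $\sigma_s$. □

**Proof of Theorem 1.2**

**Proof of (i)** If $V$ is not homogeneous, some label has fewer than $\kappa$ elements. Proposition 3.2 then gives an element of $M$ with an eigenvalue of negative valuation. An operator preserving a lattice has eigenvalues integral over $O$, so $V$ is not dual integral.

**Proof of (ii)** By Proposition 4.1, conjugation by $\delta$ preserves $\operatorname{End}_O(L)$, and this algebra contains every $\sigma_s$. So $ML\subset L$. The two inclusions follow from $\delta L=q^kL$, together with $\delta^{-\inf g}g\in M$ and $g^{-1}\delta^{\sup g}\in M$.

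**Proof of (iii)** A dual integral simple module is homogeneous by (i). It is then an exterior power of $R$ by Proposition 4.2. Conversely, each $\Lambda^kR$ is simple, by Steinberg's theorem on exterior powers of the reflection representation and its Hecke analogue [4]. It is homogeneous, and so dual integral by (ii).

**Proof of (iv)** The algebra $H$ is the product of the endomorphism algebras of its simple modules. So the $O$-span of $M$ is finitely generated if and only if every simple module is dual integral. By (i), (ii) and (2), this means that $\langle\psi_I,\psi_J\rangle=0$ whenever $|I|\ne|J|$.

By Mackey's formula, the inner product of $\operatorname{Ind}_{W_{S\setminus I}}^W1$ and $\operatorname{Ind}_{W_{S\setminus J}}^W1$ is the number of double cosets. Their minimal representatives are the elements whose left descent set is contained in $I$ and whose right descent set is contained in $J$. By Möbius inversion, $\langle\psi_I,\psi_J\rangle$ counts the elements with left descent set exactly $I$ and right descent set exactly $J$.

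If $n\le2$, every element of $W$ has equally many left and right descents. If $n\ge3$, choose a vertex $t$ with two distinct neighbours $s,s'$. Then $tss'$ has left descent set $\{t\}$ and right descent set $\{s,s'\}$. □

## 5 Computing an example

The smallest case of Theorem 1.2 (i) can be checked by hand. Let $A=B_4$ and $\delta=\sigma_1\sigma_3\sigma_2$. Let $V$ be the module of the partition $(2,2)$:
$$\sigma_1=\sigma_3=\begin{pmatrix}-q&u\\0&1\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}1&0\\u&-q\end{pmatrix}.$$
Its labels are $\{1,3\}$ and $\{2\}$, so $\kappa=3/2$.

The matrix of $\delta$ has trace $0$ and determinant $-q^3$, whence $\delta^2=q^3$. The matrix of $\sigma_2\delta$ has trace $q+q^3$ and determinant $q^4$, so its eigenvalues are $q$ and $q^3$. Therefore
$$\sigma_2\cdot\delta\sigma_2\delta^{-1}=(\sigma_2\delta)^2\delta^{-2},$$
a product of just two generators of $M$, has eigenvalues $q^{-1}$ and $q^3$.
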